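# Networks driven by PageRank and other centralities: beyond trees and linear attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study growing directed networks in which each new vertex sends $m\ge1$ edges to older vertices, chosen with probability proportional to a centrality score. The score may be any asymptotically linear or sublinear functional of the part of the network that leads to the target. The main example is a function $f$ of PageRank. For every $m$ we prove almost sure local convergence, give a necessary and sufficient condition for condensation, and show that under PageRank attachment the first vertex takes the whole condensate.

For $f(x)=x^\alpha$ there are three regimes. For every $\alpha\in(0,1)$ the degrees follow a power law, in contrast with sublinear attachment by degree. The case $\alpha=1$ is the web graph model of Pandurangan, Raghavan and Upfal. With damping factor $c$, its first vertex receives a fraction $(2-1/c)^+$ of the edges, and for $m\ge2$ both in-degree and PageRank have tail exponent $1/(4c(1-c))$. For $\alpha>1$ almost all vertices have in-degree zero.

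The proofs do not embed the network in a branching process. They show that every limit of the growth curve solves a convolution equation, and then classify its solutions.

## 1. Introduction

### 1.1. Motivation

In preferential attachment [3], the attractiveness of a vertex is a function of its degree. When targets are found by search, attractiveness is instead a global score, and every new link changes that score at many vertices. Attachment by PageRank was simulated in [10] and proposed as a model of the web by Pandurangan, Raghavan and Upfal [17]. Chebolu and Melsted [6] identified it with the random-surfer model of [5] and computed expected degrees. Mehrabian and Wormald [15] bounded its diameter.

The most complete results are those of Banerjee, Bhamidi and Huang [1]. For trees grown by a linear score they obtained the local limit, power-law tails and a condensation transition. Their proofs use both restrictions, which together make the depths of the vertices a branching random walk. Recent work on attachment by global scores [7, 9] also concerns trees. Two basic questions remain.

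(a) **Several links per vertex.** The web models of [5, 17] have arbitrary out-degree. What is their degree distribution, and when do they condense?

(b) **Nonlinear response to centrality.** Under attachment proportional to $(\text{degree})^\alpha$, a power law occurs only at $\alpha=1$ [13, 18]. What happens for a global score? Even for trees, the theory of general branching processes [16] does not apply, because the reproduction of a vertex depends on that of its descendants.

We treat both questions within one general model.

**Organization of the paper.** Section 1.2 defines the model and Section 2 constructs its limit. Section 3 states the results and compares them with earlier work. Section 4 develops the tools, and Sections 5–8 contain the proofs of the main results.

### 1.2. Model definition

Fix $m\ge1$. The graph $G_1$ consists of vertex $1$, called the *root*, with $m$ loops. The graph $G_n$ has vertices $1,\dots,n$, each of out-degree $m$. The *in-component* $I_n(v)$ is the subgraph of $G_n$ induced by the vertices from which $v$ can be reached along directed edges. We call $v$ its *apex*.

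Let $w$ be an isomorphism-invariant real function of in-components with $w_*:=\inf w>0$. Given $G_n$, vertex $n+1$ chooses the heads of its $m$ edges independently, each equal to $v$ with probability
$$\frac{w(I_n(v))}{Z_n},\qquad Z_n=\sum_{u\le n}w(I_n(u)).$$

For an in-component $I$, let $P_k(I)$ be $m^{-k}$ times the number of directed walks of length $k$ that end at the apex. Write $P_k(v,n)=P_k(I_n(v))$. Thus $P_0=1$, and the in-degree is $\deg(v,n)=mP_1(v,n)$. Exactly $m^k$ walks of length $k$ start at each vertex, so
$$\sum_{v\le n}P_k(v,n)=n.\tag{1.1}$$

**1.2.1. PageRank attachment.** PageRank with damping factor $c\in(0,1)$, normalized to have mean one, is
$$R=(1-c)\sum_{k\ge0}c^kP_k .$$
We take $w=f(R)$, where $f$ is bounded on bounded subsets of $[1-c,\infty)$ and $\inf f>0$. The choice $f(x)=1-\rho+\rho x$ is the PageRank-based selection model of [17], as formulated in [15].

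**1.2.2. Attachment by exploration.** Suppose each edge starts at a uniform vertex and follows $k$ random out-edges with probability $p_k$, where $p_0>0$. Then $w=\sum_kp_kP_k$. For $m=1$ this is the model of [1].

**1.2.3. Mixed rules.** Our assumptions also allow rules such as $w=\deg+\sqrt R$ or $w=(1+\deg)^{1/3}R^{1/2}$.

## 2. Notation and the limiting tree

Let $\mathbb T$ be the set of finite rooted trees up to isomorphism, with edges directed towards the apex. Write $\bullet$ for the one-vertex tree and $|T|$ for the size of $T$. For $v\in T$, write $|v|$ for its depth and $T_v$ for the subtree with apex $v$. The variable $\tau_\lambda$ is exponential with rate $\lambda$ and independent of everything else. Constants $C$ may change from line to line.

**Definition 2.1.** Let $\mathcal T(t)$ be the Markov chain on $\mathbb T$ started from $\bullet$ in which, in state $T$, each vertex $v$ gains a child at rate $m\,w(T_v)$. Let $Q$ be its generator. Put
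$$\mu(t)=\mathbb E P_1(\mathcal T(t)),\qquad q(\lambda)=\int_0^\infty e^{-\lambda t}\mu(dt),$$
with $q(0)=\infty$ and $q(\infty)=0$. If the chain explodes, it is frozen at the resulting infinite tree.

The function $q$ is nonincreasing and right-continuous. Where it is finite, it is continuous and strictly decreasing.

**Assumption 2.2.** There are summable sequences $a_k\ge b_k\ge0$ with the following property. Put $L=\sum b_kP_k$ and $S=\sum a_kP_k$. For every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$(1-\varepsilon)L-C_\varepsilon\le w\le L+\varepsilon S+C_\varepsilon.\tag{2.1}$$

No monotonicity or continuity of $w$ is required, and $L=0$ is allowed. Define
$$B(s)=\sum_kb_ks^k,\qquad \beta=B'(1)\in[0,\infty].$$
By (1.1), there is a constant $A$ with
$$w_*n\le Z_n\le An.\tag{2.2}$$
PageRank attachment satisfies the assumption whenever $f(x)/x\to b\in[0,\infty)$. In that case $L=bR$, $S=(1+b)R$, $B(s)=b(1-c)/(1-cs)$ and $\beta=bc/(1-c)$.

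## 3. Results

### 3.1. Local weak convergence and condensation

**Theorem 3.1 (Local convergence).** *Suppose Assumption 2.2 holds.*

*(a) If $q(\beta)\ge1$, there is a unique $\lambda_*$ with $q(\lambda_*)=1$. If $q(\beta)<1$, there is a unique $\lambda_*$ with*
$$q(\lambda_*)<1\quad\text{and}\quad\lambda_*=\frac{B(1)-B(q(\lambda_*))}{1-q(\lambda_*)}.\tag{3.1}$$

*(b) Almost surely, $Z_n/n\to\lambda_*$ and, for every $T\in\mathbb T$,*
$$\frac1n\#\{v\le n:I_n(v)=T\}\to\mathbb P(\mathcal T(\tau_{\lambda_*})=T).$$

The limits sum to one, so the convergence holds in total variation. In particular, the empirical laws of in-degree and PageRank converge to the laws of
$$\mathcal D=mP_1(\mathcal T(\tau_{\lambda_*})),\qquad\mathcal R=R(\mathcal T(\tau_{\lambda_*})).$$
Write $q_*=q(\lambda_*)$.

**Theorem 3.2 (Condensation).** *Under Assumption 2.2, the following hold almost surely.*

*(a) If $q(\beta)\ge1$, the empirical in-degree laws are uniformly integrable, so the maximum degree is $o(n)$. Moreover, $G_n$ converges in the Benjamini–Schramm sense to a deterministic law on locally finite trees.*

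*(b) If $q(\beta)<1$, a positive fraction of the edges goes to vertices of diverging degree:*
$$\lim_{K\to\infty}\lim_{n\to\infty}\frac1{mn}\sum_v\deg(v,n)\mathbf 1\{\deg(v,n)>K\}=1-q_*>0.$$

*(c) If $q(\beta)<1$ and $b_k>0$ for some $k\ge2$, then*
$$\frac{\deg(1,n)}{mn}\to1-q_*,\qquad\max_{v\ge2}\deg(v,n)=o(n).$$

**Remark 1.** Suppose $b_k>0$ for some $k\ge2$. By (3.1) and Lemma 4.2 below, condensation then occurs exactly when $\lambda_*<\beta$. In Section 1.2.2 we have $\lambda_*=1$, and $\beta$ is the mean length of the walk. For $m=1$ we thus recover the fringe limit and the root condensation of [1], with almost sure convergence and without their finite mean assumption.

Local limits for degree-based rules go back to [4, 18]. For the link between condensation and the absence of a Malthusian parameter in fitness models, see [8, 12].

### 3.2. Degree and PageRank asymptotics

In Theorems 3.3 and 3.4 we take $w=f(R)$ with
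$$f(x)/x\to b\in[0,\infty),\qquad f(x)=x^{\alpha+o(1)}\ \text{ for some }\alpha\in(0,1].\tag{3.2}$$
Define
$$\gamma=\inf\{\lambda:q(\lambda)<1/c\},\qquad s_0=q(\gamma),\qquad\kappa=\lambda_*/\gamma.$$
Then $0<\gamma\le\lambda_*$ and $q_*\le s_0\le1/c$.

**Theorem 3.3 (Power laws).** *Assume (3.2) and $ms_0\ge1$. The latter condition always holds if there is no condensation, and in particular if $b=0$. Then, as $x\to\infty$,*
$$\mathbb P(\mathcal R>x)=x^{-\kappa+o(1)},\qquad\mathbb P(\mathcal D>x)=x^{-\kappa/\alpha+o(1)}.$$

**Theorem 3.4 (Fixed vertices).** *Assume (3.2) and fix $v$. Almost surely, $R(v,n)\ge n^{1/\kappa-o(1)}$. If $q(\beta)\ge1$, then almost surely*
$$R(v,n)=n^{1/\kappa+o(1)},\qquad\deg(v,n)=n^{\alpha/\kappa+o(1)}.$$

**Theorem 3.5 (Superlinear attachment).** *Let $w=f(R)$ with $f(x)/x\to\infty$. Almost surely, $Z_n/n\to\infty$ and the proportion of vertices of in-degree zero tends to one.*

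### 3.3. The two main examples

**Corollary 3.6 (Sublinear attachment is scale-free).** *Let $f(x)=x^\alpha$ with $0<\alpha<1$. For all $m$ and $c$ there is no condensation, and the conclusions of Theorems 3.3 and 3.4 hold. Here $q(\lambda_*)=1$, $q(\gamma)=1/c$ and $1<\kappa<1/c$.*

**Remark 2.** Attachment proportional to $(\text{degree})^\alpha$ gives stretched exponential tails for $0<\alpha<1$ [13, 18]. With PageRank, a power law needs no tuning of $\alpha$. The reason is that the PageRank of a vertex grows exponentially with its age in $\mathcal T$, driven by the growth of its descendants. It was known that PageRank can have a heavier tail than the degree in degree-driven networks [2]. Here that tail feeds back into the degrees.

**Corollary 3.7 (PageRank-based selection).** *Let $f(x)=1-\rho+\rho x$ with $0<\rho\le1$. Then $\lambda_*=1$ and*
$$\gamma=c\Big(\sqrt{1-c\rho}+\sqrt{\rho(1-c)}\Big)^2.$$
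*Almost surely, $\deg(1,n)/(mn)\to(1+\rho-1/c)^+$, and every fixed $v\ge2$ has in-degree and PageRank $n^{\gamma+o(1)}$. If $m\ge2$ or $c(1+\rho)\le1$, then both $\mathbb P(\mathcal D>x)$ and $\mathbb P(\mathcal R>x)$ equal $x^{-1/\gamma+o(1)}$.*

For $\rho=1$ we get $\gamma=4c(1-c)$. This is the constant found for expected degrees in [6] and for trees in [1].

**Remark 3.** We do not determine the tail exponents when $ms_0<1$, which can happen only if the root receives more than a fraction $1-1/m$ of the edges. We also do not identify the hubs in Theorem 3.5.

## 4. Proofs: Technical foundations

### 4.1. Roadmap of the proofs

(i) On the clock $\theta_n=\sum_{i<n}1/Z_i$, small in-components evolve like $\mathcal T$. Proposition 4.5 proves this along subsequences, before the clock is known.

(ii) In Section 5, the conservation laws (1.1) give a closed convolution equation for the number of edges that small in-components do not account for. Theorem 4.4 and Lemma 4.2 leave only one possible clock.

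(iii) Section 6 obtains the tails from a Lyapunov function for $\mathcal T$.

(iv) Section 7 repeats step (ii) with vertices weighted by their position relative to a given vertex. This locates the condensate and gives the growth of fixed vertices.

### 4.2. First moments

In Section 4, Assumption 2.2 is used only where stated. Compensating the number of children of the apex gives
$$\mu(t)=\int_0^t\mu'(a)\,da,\qquad\mu'(a):=\sum_{T\in\mathbb T}w(T)\,\mathbb P(\mathcal T(a)=T).\tag{4.1}$$
Write $\mu^{*k}$ for the distribution function of the $k$th convolution power of $\mu(dt)$.

**Lemma 4.1.**

*(a) If $\mu(t)<\infty$ for some $t>0$, then $\mathcal T$ does not explode.*

*(b) If $\mu$ is finite everywhere, then $\mathbb EP_k(\mathcal T(t))=\mu^{*k}(t)$. Consequently $\mathbb EP_k(\mathcal T(\tau_\lambda))=q(\lambda)^k$. Also $\mathbb Ew(\mathcal T(\tau_\lambda))=\lambda q(\lambda)$.*

*(c) Under Assumption 2.2, $|\mathcal T(t)|$ is dominated by a Yule process.*

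*Proof.* Drive the births at each Ulam–Harris label by its own independent unit exponential variables. Until explosion, the subtree of the $i$th child of the apex evolves as a copy of $\mathcal T$. This copy uses only labels beginning with $i$, while the birth time of that child uses only the other labels. Hence
$$\mathbb EP_{k+1}(\mathcal T(t))\le\int_0^t\mathbb EP_k(\mathcal T(t-a))\,\mu(da),$$
with equality if there is no explosion.

In (a), use (4.1) to choose $t_0>0$ with $m\mu(t_0)<1$. Then $\mathbb E|\mathcal T(t_0)|\le\sum_k(m\mu(t_0))^k<\infty$. Every tree is occupied at time $t_0/2$ with positive probability. So from no state can the chain explode within time $t_0/2$, and the Markov property gives (a). Part (b) follows by induction and (4.1).

For (c), note that $\sum_vP_k(T_v)\le|T|$. By (2.1), the total jump rate from $T$ is at most $C|T|$. ∎

The next lemma prevents a condensed and an uncondensed equilibrium from coexisting. Its proof uses an elementary bound on convolution tails, of the kind studied in [11].

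**Lemma 4.2.** *Suppose $\mu$ is finite and the lower bound in (2.1) holds. If $q(\lambda)<\infty$, then $B'(q(\lambda))\le\lambda$.*

*Proof.* We may assume that $b_k>0$ for some $k\ge1$. Since $\mu(t)\ge w_*t$, the sum $\sum_kb_k\mu^{*k}(t)$ tends to infinity. So for large $t$,
$$\mu'(t)\ge(1-2\varepsilon)\sum_kb_k\mu^{*k}(t).$$
Let $F(dt)=e^{-\lambda t}\mu(dt)$. For $k\ge1$,
$$\int_x^\infty\lambda e^{-\lambda t}\mu^{*k}(t)\,dt\ \ge\ F^{*k}(x,\infty)\ \ge\ kF(x,\infty)F[0,x]^{k-1}.$$
Therefore $\lambda F(x,\infty)\ge(1-2\varepsilon)F(x,\infty)B'(F[0,x])$ for large $x$. Divide by $F(x,\infty)\in(0,\infty)$, and let $x\to\infty$ and then $\varepsilon\to0$. ∎

**Lemma 4.3.** *Assume (3.2) and let $0<\lambda<\gamma$. There is $\delta>0$ with the following property. If $F\ge0$ is nondecreasing on $[0,u]$ and satisfies $F(t)\ge c\int_0^tF(t-a)\mu(da)$ there, then $F(u)\ge\delta e^{\lambda u}F(0)$.*

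*Proof.* Since $q(\lambda)>1/c$, there are $0<\eta<x$ with $c\int_\eta^xe^{-\lambda a}\mu(da)\ge1$. The bound $e^{-\lambda t}F(t)\ge e^{-\lambda x}F(0)$ holds for $t\le x$ by monotonicity. The hypothesis extends it to $[0,u]$ in steps of length $\eta$. ∎

### 4.3. A convolution equation

We use the following case of the one-sided Choquet–Deny theorem of Lau and Rao [14].

**Theorem 4.4.** *Let $\nu$ be a locally finite, absolutely continuous measure on $[0,\infty)$. Let $F:(-\infty,0]\to[0,\infty)$ be bounded, measurable and not almost everywhere zero. Suppose $F(u)=\int F(u-a)\nu(da)$ for all $u\le0$. Then $F(u)=Ce^{\lambda u}$ almost everywhere, where $C>0$ and $\int e^{-\lambda a}\nu(da)=1$.*

For functions on $(-\infty,0]$ we write $MF(u)=\int_0^\infty F(u-a)\mu(da)$.

### 4.4. Subsequential limits

A *mass* is a sequence $\psi(v)\ge0$ such that $\psi(v)$ is determined by $G_v$. Put
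$$\Psi_n=\sum_{v\le n}\psi(v),\qquad\psi^*_n=1\vee\max_{v\le n}\psi(v),\qquad\langle\phi\rangle_n=\sum_{v\le n}\psi(v)\phi(I_n(v)).$$
Call $\psi$ *regular* if, almost surely, $\psi_n^*\le n^{-\varepsilon}\Psi_n$ for some $\varepsilon>0$ and all large $n$. The constant mass $\psi\equiv1$ is regular.

Let $\psi$ be regular. Let $\xi_i$ be determined by $G_{i+1}$, with $|\xi_i|\le C\psi_i^*$ and $\mathbb E(|\xi_i|\mid G_i)\le C\Psi_i/i$. Then $\sum_i\mathbb E(\xi_i^2\mid G_i)/(1+\Psi_i)^2<\infty$. Martingale convergence and Kronecker's lemma give
$$\sum_{i<n}\big(\xi_i-\mathbb E(\xi_i\mid G_i)\big)=o(\Psi_n)\quad\text{a.s.}\tag{4.2}$$

Since $Z_i\ge w_*i$, every sequence $n_j\to\infty$ has a subsequence along which
$$\theta_{\lceil xn_j\rceil}-\theta_{n_j}\to\Theta(x)\quad\text{locally uniformly on }(0,1].\tag{4.3}$$
The limit $\Theta$ is nondecreasing and locally Lipschitz, with $\Theta(1)=0$.

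**Proposition 4.5.** *Let $\psi$ be regular. Outside a null set, the following holds for every sequence $n_j$ satisfying (4.3). Suppose $\Psi_{\lceil xn_j\rceil}/\Psi_{n_j}\to\Psi(x)$ on $(0,1]$, where $\Psi$ is continuous and $\Psi(0+)=0$. Consider, for $x\in(0,1]$, the statement*
$$\frac{\langle\phi\rangle_{\lceil xn_j\rceil}}{\Psi_{n_j}}\to\int_0^x\mathbb E\,\phi\big(\mathcal T(\Theta(x)-\Theta(y))\big)\,d\Psi(y).\tag{4.4}$$

*(a) It holds for $\phi=\mathbf 1_T$, for each $T\in\mathbb T$.*

*(b) If $\mathcal T$ does not explode, it holds for all bounded $\phi$. For any $\phi\ge0$, the lower limit of the left side is then at least the right side.*

*(c) Under Assumption 2.2, it holds for $\phi=w-L$ provided $\langle S\rangle_n=O(\Psi_n)$.*

*Proof.* (a) Fix $T$. An in-component that is not a tree never becomes one. Suppose $I_i(v)=T'\in\mathbb T$ with $|T'|\le|T|$, and let $y\in T'$. The probability that exactly one new edge enters $I_i(v)$, and does so at $y$, is $mw(T'_y)/Z_i+O(i^{-2})$. Two or more edges enter with probability $O(i^{-2})$.

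An old vertex whose contribution to $\langle\mathbf 1_T\rangle$ changes lies within $|T|$ directed steps of the new vertex. There are boundedly many such vertices, so (4.2) applies to their total change. Since also $\sum_{i<n}\Psi_i/i^2=o(\Psi_n)$, we get, almost surely,
$$\langle\mathbf 1_T\rangle_n=\mathbf 1\{T=\bullet\}\Psi_n+\sum_{i<n}\frac1{Z_i}\sum_{T'}\langle\mathbf 1_{T'}\rangle_iQ(T',T)+o(\Psi_n).$$

By this identity, the left sides of (4.4) with $\phi=\mathbf 1_T$ are asymptotically equicontinuous on compact subsets of $(0,1]$. Any joint limit $(X_T)$ satisfies $0\le X_T\le\Psi$ and
$$dX_T=\mathbf 1\{T=\bullet\}\,d\Psi+\sum_{T'}X_{T'}Q(T',T)\,d\Theta.$$
By the forward equations, the right sides of (4.4) solve the same system.

The solution is unique, by induction on $|T|$. Indeed, $Q(T',T)\neq0$ requires $T'=T$ or $|T'|=|T|-1$. So the difference $\Delta$ of two solutions obeys $d\Delta=Q(T,T)\Delta\,d\Theta$. As $Q(T,T)<0$ and $\Delta(0+)=0$, it vanishes.

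(b) Without explosion, the limits in (a) sum to $\Psi(x)$, which is the limit of the total mass. Apply the lemmas of Scheffé and Fatou.

(c) Let $g=w-L$. By (2.1), $|g|\mathbf 1\{|g|>2C_\varepsilon\}\le2\varepsilon S$. Apply (b) to the bounded part of $g$. The remainder contributes $O(\varepsilon)$ on the left by hypothesis, and $O(\varepsilon)$ on the right by (b) applied to $S$. ∎

Under Assumption 2.2, the bounds (2.2) make $\Theta$ a bijection onto $(-\infty,0]$ with Lipschitz inverse $N$. Put $V=\Psi\circ N$. By Lemma 4.1 and Fubini's theorem, at $x=N(u)$ the right side of (4.4) equals
$$M^kV(u)\ \text{ for }\phi=P_k,\qquad (MV)'(u)-\sum_kb_kM^kV(u)\ \text{ for }\phi=w-L.\tag{4.5}$$
Here $(MV)'(u):=\int_{-\infty}^u\mu'(u-r)\,dV(r)$, whose integral over $(-\infty,u]$ is $MV(u)$. In the situation of (c), both terms in the second expression are finite by (b).

## 5. Proofs: Local weak convergence

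Throughout this section $\psi\equiv1$, and we fix an outcome for which Proposition 4.5 holds.

### 5.1. Proof of Theorem 3.1

Take any sequence $n_j\to\infty$ and pass to a subsequence satisfying (4.3). Here $V=N$. By (1.1), $Z_n=B(1)n+\langle w-L\rangle_n$. So by (4.5), the limit $z(x)=\lim_jZ_{\lceil xn_j\rceil}/n_j$ exists and
$$z(N(u))=(MN)'(u)+\sum_kb_k(N-M^kN)(u).\tag{5.1}$$
Bounded convergence gives $d\Theta=dx/z(x)$. Hence $N'=z\circ N$ almost everywhere.

Let $D=N-MN$. This function is bounded and continuous. It is nonnegative by (1.1) and Proposition 4.5(b) with $\phi=P_1$. Put $\beta_l=\sum_{k>l}b_k$, so that $\sum_l\beta_l=\beta$. Since $N-M^kN=\sum_{l<k}M^lD$, integrating (5.1) gives the closed equation
$$D(u)=\int_{-\infty}^u\sum_l\beta_lM^lD(r)\,dr=\int_0^\infty D(u-a)\sum_l\beta_l\mu^{*l}(a)\,da.\tag{5.2}$$
The kernel is at most $B(1)\mathbb E|\mathcal T(a)|$, so it is locally bounded. There are two cases.

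*Case 1: $D\equiv0$.* Then $N=MN$. Theorem 4.4 gives $N(u)=e^{\lambda u}$ with $q(\lambda)=1$. By Lemma 4.2, $\lambda\ge\beta$. Hence $q(\beta)\ge1$.

*Case 2: $D\not\equiv0$.* Theorem 4.4 applied to (5.2) gives $D(u)=Ce^{\lambda u}$, where $\lambda>0$ and
$$\lambda=\sum_l\beta_lq(\lambda)^l.\tag{5.3}$$
We have $D\sum_lq(\lambda)^l=\sum_lM^lD\le N$, so $q(\lambda)<1$. Thus (5.3) is the equation (3.1). It gives $\lambda\le\beta$, and hence $q(\beta)<1$.

By Lemma 4.2, any solution of $q(\lambda')=1$ has $\lambda'\ge\beta$. So in this case there is no such solution. The decreasing limit $N_\infty=\lim_kM^kN$ satisfies $N_\infty=MN_\infty$, and therefore vanishes almost everywhere by Theorem 4.4. It follows that $N=D/(1-q(\lambda))$, that is, $N(u)=e^{\lambda u}$.

Thus the value of $q(\beta)$ alone decides which case occurs, and the corresponding equation in (a) has a solution. The solution is unique: $q$ is strictly decreasing where finite, and the right side of (5.3) is nonincreasing in $\lambda$. This proves (a).

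It also shows that $\Theta(x)=\lambda_*^{-1}\log x$ along the full sequence. Proposition 4.5(a) at $x=1$ now gives the law of the in-components. Finally, (5.1) at $u=0$ gives
$$\lim_n Z_n/n=\lambda_*q_*+B(1)-B(q_*)=\lambda_*.\qquad∎$$

### 5.2. Proof of Theorem 3.2(a) and (b)

The empirical law of $P_1$ has mean $1$ and converges in total variation to a law with mean $q_*$. This gives (b), and the uniform integrability in (a). It remains to treat undirected neighborhoods when $q_*=1$.

Call a vertex set *closed* if it contains all in-neighbors of its elements. For a finite, weakly connected, acyclic directed multigraph $F$, let $X_n(F)$ count the closed sets of $G_n$ that induce a copy of $F$. The vertices of such a set have bounded degrees. So each vertex lies in boundedly many of these sets, and $X_n(F)$ has bounded increments. The weights of the vertices in the set are determined by $F$. Call their sum $w_F$.

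We show by induction on $|F|$ that $X_n(F)/n$ converges almost surely to a constant, which is zero unless $F$ is a tree when directions are ignored. An existing set ceases to be closed with probability $mw_F/Z_n+O(n^{-2})$. A new set consists of vertex $n+1$ together with $r\le m$ disjoint connected closed sets, of smaller types $F_1,\dots,F_r$, which receive $e\ge r$ of the new edges.

There are $\prod_iX_n(F_i)+O(n^{r-1})$ such tuples. Each prescribed way of joining one to the new vertex has probability $CZ_n^{-e}(1+O(1/n))$, where $C$ depends only on the types and the prescription. So the conditional expected number of new sets converges to a constant $h_F$. This constant vanishes unless $e=r$ and all the $F_i$ are trees. Therefore
$$X_{n+1}(F)-X_n(F)=h_F-\frac{mw_F}{\lambda_*}\frac{X_n(F)}n+o(1)+\xi_n,$$
with bounded martingale differences $\xi_n$. Solving this linear recursion gives $X_n(F)/n\to h_F/(1+mw_F/\lambda_*)$.

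Let $U_k(v)$ be the smallest closed set containing the undirected ball of radius $k$ about $v$. All out-degrees equal $m$, so whether a closed set containing $v$ equals $U_k(v)$ can be read from the induced graph rooted at $v$. Hence the frequency of each finite rooted type of $U_k(v)$ converges.

Finally, the sizes $|U_k(v)|$ are tight. The vertices with $|I_n(v)|>K$ have small density when $K$ is large. By uniform integrability of the degrees, so do the vertices within distance $k$ of them. For every other vertex, $|U_k(v)|$ is bounded in terms of $K$, $k$ and $m$. ∎

### 5.3. Proof of Theorem 3.5

Suppose that $Z_{n_j}=O(n_j)$ along some sequence, which we may take to satisfy (4.3). Since $f(x)/x\to\infty$, the empirical laws of $R(\cdot,n_j)$ are uniformly integrable. Degrees increase with time, and $c(1-c)P_1\le R$. So for each $x$, the empirical laws of $P_1(\cdot,\lceil xn_j\rceil)$ are uniformly integrable. They all have mean one.

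If $\Theta\equiv0$, then Proposition 4.5(a) says that almost all vertices have $P_1=0$, which is a contradiction. Hence $\Theta(x_0)<0$ for some $x_0$.

We next exclude explosion. For any finite $\mathbb F\subset\mathbb T$,
$$\sum_{i<n_j}Z_i^{-1}\sum_{T\in\mathbb F}w(T)\langle\mathbf 1_T\rangle_i\le n_j.$$
Divide by $n_j$, let $j\to\infty$, and then let $\mathbb F\uparrow\mathbb T$. Proposition 4.5(a) and (4.1) give $\int_0^1\mu(-\Theta(y))\,dy\le1$. So $\mu(-\Theta(x_0))<\infty$, and $\mathcal T$ does not explode by Lemma 4.1(a).

Proposition 4.5(b) and uniform integrability now give
$$x=\int_0^x\mu(\Theta(x)-\Theta(y))\,dy,\qquad0<x\le1.$$
For $u\le0$, let $N(u)$ be the Lebesgue measure of $\{y:\Theta(y)\le u\}$. Taking $x=N(u)$ whenever this is positive, we obtain $N=MN$.

Let $u_0=\inf\{u:N(u)>0\}$, which is negative. If $u_0$ were finite, then $N(u)\le\mu(u-u_0)N(u)<N(u)$ for $u$ just above $u_0$. So $N>0$ everywhere. Since $\mu(t)N(-t)\le N(0)$, the function $\mu$ is finite.

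By Theorem 4.4, $q(\lambda)=1$ for some finite $\lambda$. For every $b>0$ we have $w\ge bR-C_b$, so Lemma 4.2 gives $\lambda\ge bc/(1-c)$. This is impossible for large $b$.

Hence $Z_n/n\to\infty$. Then $\Theta\equiv0$ along the full sequence, and Proposition 4.5(a) with $T=\bullet$ completes the proof. ∎

## 6. Proofs: Degree and PageRank distributions

Assume the hypotheses of Theorem 3.3 and write $R_t=R(\mathcal T(t))$. By Lemma 4.2,
$$B'(s_0)\le\gamma.\tag{6.1}$$

**Proposition 6.1.** *For every $\lambda>\gamma$ and every integer $p\ge1$, $\mathbb ER_t^p\le Ce^{p\lambda t}$.*

The weighted level count $\Phi$ below and the induction on $p$ come from [1]. For nonlinear $f$ the drift of $\Phi$ alone does not give the right rate, so we add a correction supported on small subtrees.

*Proof.* Write $q=q(\lambda)$. If $s_0<1/c$, take $s=s_0$. Otherwise take any $s\in(q\vee1,1/c)$. In both cases $q<s<1/c$, $B'(s)<\lambda$ and $z:=1/(ms)\le1$. Define
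$$\Phi(T)=\sum_{v\in T}z^{|v|}=\sum_ks^{-k}P_k(T).$$
Then $\Phi\ge R$. Counting each vertex through its $k$th ancestor gives
$$\sum_vz^{|v|}P_k(T_v)\le s^k\Phi(T).\tag{6.2}$$

*Step 1: the correction.* Choose $\tilde b>b$ close to $b$, and then $C_0$ so that $w\le\tilde L:=C_0+\tilde bR$. Put $\tilde B(x)=C_0+\tilde b(1-c)/(1-cx)$. For $\tilde b$ close enough to $b$ we have $\tilde B'(s)<\lambda$.

Let $g=\tilde L-w\ge0$. By Lemma 4.1(b) and convexity,
$$\mathbb Eg(\mathcal T(\tau_\lambda))=\tilde B(q)-\lambda q>\tilde B(s)-\lambda s.$$
So for some $K$, the truncation $g_K(T)=g(T)\mathbf 1\{|T|\le K\}$ satisfies
$$\delta:=\mathbb Eg_K(\mathcal T(\tau_\lambda))+\lambda s-\tilde B(s)>0.$$
Let $\varphi(T)=\mathbb E_T\int_0^\infty e^{-\lambda t}g_K(\mathcal T(t))\,dt$. This function vanishes for $|T|>K$ and satisfies $Q\varphi=\lambda\varphi-g_K$. Set
$$H(T)=\sum_{v\in T}z^{|v|}\big(s+\varphi(\bullet)-\varphi(T_v)\big).$$

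*Step 2: the drift.* Each subtree $T_v$ evolves with generator $Q$. A new child of $v$ arrives at rate $mw(T_v)$ and adds the term $sz^{|v|+1}=z^{|v|}/m$. Using $w+g_K\le\tilde L$ and (6.2), we get
$$QH=\sum_vz^{|v|}(w+g_K-\lambda\varphi)(T_v)\le\lambda H+\big(\tilde B(s)-\lambda s-\lambda\varphi(\bullet)\big)\Phi=\lambda H-\delta\Phi.$$

*Step 3: positivity.* We have $|H|\le C\Phi\le C|T|$. So Lemma 4.1(c) justifies Dynkin's formula for $H$ and its powers. Since $\Phi(\mathcal T(t))$ increases with $t$,
$$H(T)\ge e^{-\lambda t}\mathbb E_TH(\mathcal T(t))+\delta\,\Phi(T)\int_0^te^{-\lambda r}dr.$$
Now $\mathbb E\Phi(\mathcal T(\tau_\lambda))=\sum_k(q/s)^k<\infty$, so $e^{-\lambda t}\mathbb E\Phi(\mathcal T(t))\to0$. The same holds from any initial tree $T$, because $\mathbb P(\mathcal T(1)=T)>0$. Letting $t\to\infty$ gives
$$H\ge\delta\Phi/\lambda\ge\delta/\lambda.$$

*Step 4: moments.* A birth at $v$ changes $\varphi(T_u)$ only for ancestors $u$ within distance $K$ of $v$. So it changes $H$ by at most $Cz^{|v|}\le C$. The sum of the squared jumps, weighted by their rates, is at most $C\sum_vz^{|v|}w(T_v)\le CH$. The binomial expansion then gives
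$$Q(H^p)\le p\lambda H^p+CH^{p-1}.$$
By induction on $p$, $\mathbb EH(\mathcal T(t))^p\le Ce^{p\lambda t}$. Finally, $R\le\Phi\le CH$. ∎

**Proof of Theorem 3.3.** The mean $r(t)=\mathbb ER_t$ satisfies $r(t)=1-c+c\int_0^tr(t-a)\mu(da)$. Lemma 4.3 and Proposition 6.1 give $\mathbb ER_t^p=e^{p\gamma t+o(t)}$ for every $p\ge1$. By the inequalities of Markov and Paley–Zygmund, for all $\eta,J>0$,
$$\mathbb P(R_t>e^{(\gamma+\eta)t})=O(e^{-Jt}),\qquad\mathbb P(R_t>e^{(\gamma-\eta)t})\ge e^{-o(t)}.\tag{6.3}$$

The in-degree $d_t$ of the apex is a counting process with intensity $mf(R_t)$, and $R_t$ is nondecreasing. On $\{R_t\le e^{(\gamma+\eta)t}\}$, the integrated intensity up to time $t$ is at most $e^{\alpha(\gamma+\eta)t+o(t)}$. On $\{R_{t-1}>e^{(\gamma-\eta)(t-1)}\}$, the intensity throughout $[t-1,t]$ is at least $e^{\alpha(\gamma-\eta)t-o(t)}$. Poisson tail bounds therefore show that (6.3) also holds for $d_t$, with $\alpha\gamma$ in place of $\gamma$.

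Write $\tau=\tau_{\lambda_*}$ and $t_\pm=(1\pm\varepsilon)\gamma^{-1}\log x$. By monotonicity,
$$e^{-\lambda_*t_+}\,\mathbb P(R_{t_+}>x)\le\mathbb P(R_\tau>x)\le e^{-\lambda_*t_-}+\mathbb P(R_{t_-}>x).$$
Apply (6.3) and let $\varepsilon\to0$ to get $\mathbb P(\mathcal R>x)=x^{-\lambda_*/\gamma+o(1)}$. The same argument for $d_t$ gives the exponent $\lambda_*/(\alpha\gamma)$. ∎

## 7. Proofs: Condensation and fixed vertices

### 7.1. A weighted form of the convolution equation

Assumption 2.2 holds throughout this section. By Theorem 3.1, $N(u)=e^{\lambda_*u}$.

Let $\Pi$ be the transition operator of the walk that follows a uniformly chosen out-edge. Then $P_k(v,n)=\sum_{u\le n}\Pi^k(u,v)$. Fix $s>0$ with $\sum_ka_ks^k<\infty$, and consider a mass $\psi$ with
$$\Pi\psi=s\psi-e,\tag{7.1}$$
where $e(v)\ge0$ is an eventually constant sequence. Since $\langle P_k\rangle_n=\sum_{u\le n}\Pi^k\psi(u)$,
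$$\langle P_k\rangle_n=s\langle P_{k-1}\rangle_n-\sum_{v\le n}e(v)P_{k-1}(v,n).\tag{7.2}$$
In particular $\langle P_k\rangle_n\le s^k\Psi_n$. Hence $\langle S\rangle_n\le C\Psi_n$ and $w_*\Psi_n\le\langle w\rangle_n\le C\Psi_n$.

The variable $\Pi\psi(i+1)$ is the average of $\psi$ over the $m$ new targets. Its conditional mean is $\langle w\rangle_i/Z_i$. Suppose now that $\psi$ is regular. Then (4.2) gives
$$s\Psi_n-\sum_{v\le n}e(v)=\langle P_1\rangle_n=\sum_{i<n}\frac{\langle w\rangle_i}{Z_i}+o(\Psi_n).\tag{7.3}$$

Given any $n_j\to\infty$, pass to a subsequence along which $\Psi_{n_j}^{-1}\sum_{v\le n_j}e(v)\to\chi\in[0,s]$. By (7.3), we may also assume that $\Psi_{\lceil xn_j\rceil}/\Psi_{n_j}$ converges to a continuous function $\Psi$. The same identity gives $w_*\int_0^1\Psi\,d\Theta\le s$, so $\Psi(0+)=0$. Thus Proposition 4.5 applies. With $V=\Psi\circ N$ we have $V(0)=1$, and Proposition 4.5(b) gives
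$$D:=sV-\chi N-MV\ge0.\tag{7.4}$$

**Lemma 7.1.** *Let $\lambda>0$ be such that $q=q(\lambda)<s$ and $(B(s)-B(q))/(s-q)<\lambda$. Suppose that*
$$\Psi_i\le C(i/n_j)^{\lambda/\lambda_*}\Psi_{n_j}\quad\text{for all }j\text{ and all }i\le n_j.\tag{7.5}$$
*Then $D\equiv0$ and $\chi>0$.*

*Proof.* Let $y_k(u)=\limsup_j\langle P_k\rangle_{\lceil N(u)n_j\rceil}/\Psi_{n_j}$, so that $y_0=V$. Apply Proposition 4.5(b), for the constant mass, to truncations of the last sum in (7.2). This gives $y_k\le sy_{k-1}-\chi M^{k-1}N$, which can be rewritten as
$$y_k-M^kV\le s(y_{k-1}-M^{k-1}V)+M^{k-1}D.$$
So $y_k-M^kV\le\sum_{l<k}s^{k-1-l}M^lD$. Writing $w=L+(w-L)$ and using (4.5), we get
$$\limsup_j\frac{\langle w\rangle_{\lceil N(u)n_j\rceil}}{\Psi_{n_j}}\le(MV)'(u)+\sum_kb_k\sum_{l<k}s^{k-1-l}M^lD(u).$$
Insert this into (7.3). The bound (7.5) supplies the domination needed for the reverse Fatou lemma. We obtain
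$$D(u)\le\int_{-\infty}^u\sum_kb_k\sum_{l<k}s^{k-1-l}M^lD(r)\,dr.$$

Let $\|F\|=\sup_{u\le0}e^{-\lambda u}|F(u)|$, so that $\|MF\|\le q\|F\|$. By (7.5), $\|V\|$ and $\|D\|$ are finite. The last display gives
$$\|D\|\le\frac{B(s)-B(q)}{\lambda(s-q)}\|D\|,$$
so $D\equiv0$. If also $\chi=0$, then $s\|V\|\le q\|V\|$. This is impossible, since $q<s$ and $V(0)=1$. ∎

If $\Psi_n/n^{\lambda/\lambda_*}$ is unbounded, then (7.5) holds along its record times. We use this twice below.

### 7.2. Proof of Theorem 3.2(c)

Let $h$ be the time at which the walk $\Pi$ hits the root, and let $E_v$ denote expectation over the walk started at $v$. For $s\in(0,1)$ put
$$\psi_s(v)=E_v[s^{-h}]-1.$$
This mass satisfies (7.1) with $e(v)=(1-s)\mathbf 1\{v\ge2\}$. Also $\psi_s(v)\ge1/s-1$ for $v\ge2$.

We first check regularity for $s$ near $1$. For $s=1/2$, the bound $\langle w\rangle_n\le C\Psi_n$ gives $\mathbb E(\Psi_{n+1}\mid G_n)\le(1+C/n)\Psi_n+1$. By Markov's inequality and Borel–Cantelli, $\psi_{1/2}(n)=O(n^J)$ almost surely, for a constant $J$. Jensen's inequality gives $1+\psi_{2^{-\eta}}\le(1+\psi_{1/2})^\eta$ for $\eta\in(0,1)$. Choose $\eta$ so small that $\eta J<1/2$ and $s=2^{-\eta}>q_*$. Then $\psi=\psi_s$ is regular.

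Since $B$ is strictly convex, (3.1) gives $(B(s)-B(q_*))/(s-q_*)<\lambda_*$. So Lemma 7.1 applies with $\lambda=\lambda_*$. If $\Psi_n/n$ were unbounded, its record times would give $\chi=0$, contrary to the lemma. Hence $\Psi_n$ is of order $n$, and (7.5) holds along every sequence.

Every sequence therefore has a subsequence with $D(0)=0$, that is, $\langle P_1\rangle_{n_j}/\Psi_{n_j}\to MV(0)$. Together with Proposition 4.5(b), this gives
$$\lim_{K\to\infty}\lim_j\langle P_1\mathbf 1\{P_1>K\}\rangle_{n_j}/\Psi_{n_j}=0.$$
Since $\psi\ge1/s-1$ off the root, the in-degrees of the non-root vertices are uniformly integrable. Their maximum is thus $o(n)$, and by Theorem 3.1 their sum is $(q_*+o(1))mn$. The root receives all the remaining edges. ∎

### 7.3. Proof of Theorem 3.4

We use Lévy's conditional Borel–Cantelli lemma: a sum of bounded, nonnegative, adapted terms is almost surely asymptotic to the sum of their conditional means whenever the latter diverges.

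For $s\in(1,1/c)$ put $\psi(u)=\sum_ks^{-k}\Pi^k(u,v)$. This mass is bounded and satisfies (7.1) with $e=s\mathbf 1_{\{v\}}$. For $n\ge v$,
$$\Psi_n=\sum_ks^{-k}P_k(v,n)\ge R(v,n).$$
The increments of $\log\Psi_n$ are bounded. Because $\langle w\rangle_n\ge w_*\Psi_n$, their conditional means are at least a constant times $1/n$. So $\Psi_n$ grows at least like a power of $n$. Thus $\psi$ is regular, and $\chi=0$ along every sequence.

*Lower bound.* By (7.4), every subsequential limit satisfies $V\ge cMV$. For $0<\lambda<\gamma$, apply Lemma 4.3 to $F(t)=V(t-u)$. It gives $V(-u)\le\delta^{-1}e^{-\lambda u}$, where $\delta$ does not depend on the subsequence. Hence
$$\limsup_n\Psi_{\lceil xn\rceil}/\Psi_n\le\delta^{-1}x^{\lambda/\lambda_*}.$$
Iterate this bound, and then let $x\to0$ and $\lambda\uparrow\gamma$. We get $\Psi_n\ge n^{1/\kappa-o(1)}$.

Since $P_k(v,n)\le n$, Hölder's inequality gives $\Psi_n\le CR(v,n)^{1-\eta}n^\eta$, where $\eta\to0$ as $s\uparrow1/c$. The lower bound on $R(v,n)$ follows.

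*Upper bound.* Suppose $q(\beta)\ge1$, so that $s_0\ge1$. If $s_0=1$, then $\kappa=1$ and the bound $R(v,n)\le n$ suffices. Otherwise, let $\lambda>\gamma$ and choose $s\in(1\vee q(\lambda),s_0)$. By (6.1), the pair $(\lambda,s)$ meets the conditions of Lemma 7.1. Since $\chi=0$, no sequence can satisfy (7.5). Thus $R(v,n)\le\Psi_n=O(n^{\lambda/\lambda_*})$.

*Degrees.* Once $R(v,n)=n^{1/\kappa+o(1)}$, the increments of $\deg(v,n)$ have conditional means $mf(R(v,n))/Z_n=n^{\alpha/\kappa-1+o(1)}$. Lévy's lemma gives $\deg(v,n)=n^{\alpha/\kappa+o(1)}$. ∎

## 8. Proofs: The two examples

**Proof of Corollary 3.6.** Here $\beta=0$, so there is no condensation. Jensen's inequality gives $\mu'(t)\le(\mathbb ER_t)^\alpha=e^{\alpha\gamma t+o(t)}$. So $q$ is finite and continuous near $\gamma$. It follows that $q(\gamma)=1/c$ and $\gamma<\lambda_*$.

The function $\lambda q(\lambda)=\mathbb ER_{\tau_\lambda}^\alpha$ is strictly decreasing where finite. Comparing its values at $\gamma$ and $\lambda_*$ gives $\gamma/c>\lambda_*$. ∎

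**Proof of Corollary 3.7.** Here $w=L$ and $Z_n=n$, so $\lambda_*=1$. We have $B(s)=1-\rho+\rho(1-c)/(1-cs)$. With $y=cs\in(0,1)$,
$$\frac{B(s)}s=c\left(\frac{1-c\rho}y+\frac{\rho(1-c)}{1-y}\right).\tag{8.1}$$
The minimum of this expression is $\lambda_0=c(\sqrt{1-c\rho}+\sqrt{\rho(1-c)})^2$. It is attained at a unique point $\hat s$, and $\hat s\ge1/(2c)$ because $1-c\rho\ge\rho(1-c)$.

If $q(\lambda)<\infty$, then Lemma 4.1(b) gives $\lambda q(\lambda)=B(q(\lambda))$. This forces $q(\lambda)<1/c$ and $\lambda\ge\lambda_0$. Conversely, define $\Phi$ as in Section 6 with $s=\hat s$. By (6.2), $Q\Phi\le\lambda_0\Phi$. Hence $\mu(t)\le\hat s\,e^{\lambda_0t}$, and $q$ is finite on $(\lambda_0,\infty)$.

It follows that $\gamma=\lambda_0$ and $s_0=\hat s$. In particular $ms_0\ge1$ for $m\ge2$.

The equation $B(s)=s$ has roots $1$ and $1/c-\rho$, by (8.1). The value $q_*$ is one of these roots, and $B'(q_*)\le1$ by Lemma 4.2. So $q_*$ is the smaller root. Theorems 3.2 and 3.3 now give the root degree and the tails.

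Finally, fix $v\ge2$ and take the mass of Section 7.3 with $s=s_0$. It is finite, since the walk started at $u$ is absorbed at the root within $u$ steps. By (7.2), $\langle w\rangle_n\le B(s_0)\Psi_n$. Hence, for $n\ge v$,
$$\mathbb E(\Psi_{n+1}\mid G_n)\le(1+\gamma/n)\Psi_n.$$
Supermartingale convergence gives $R(v,n)\le\Psi_n=O(n^\gamma)$ almost surely. The matching lower bound is in Theorem 3.4, and the degree follows as at the end of Section 7.3. ∎
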